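# Quantized magnetoelectric effect and Hall conductivity of magnetic-field-induced spin-density waves with umklapp scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground-state response of the magnetic-field-induced spin-density-wave (FISDW) phases of quasi-one-dimensional conductors, treating forward and umklapp scattering to all orders. We show that any gapped phase with longitudinal wave vector $2k_F+q$ is characterized by two integers. Their sum gives the Hall conductivity, and their difference gives an equilibrium linear magnetoelectric effect. The two responses cannot both vanish when $q\neq0$. In the helicoidal phases predicted by Dupuis and Yakovenko, we find that $q$ is exactly quantized and that the Hall effect is exactly zero. The quantum number $N$ reappears in the magnetoelectric coefficient, whose magnitude is $2|N|e\mu_B/hv_F$ per layer. A transverse electric field induces a spin magnetization, and each reversed spin carries one charge across $N$ chains. Unlike the kinetic magnetoelectric effect known in these phases, this effect needs no current or excited carriers and does not depend on the gaps. With the parameters of the Bechgaard salts, the coefficient is about 80 ps/m.

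## I. INTRODUCTION

In the Bechgaard salts (TMTSF)$_2$X, a magnetic field perpendicular to the conducting layers produces a cascade of spin-density-wave (SDW) phases [1]. The quantized nesting model [2] assigns to each phase a longitudinal wave vector $2k_F+NG$, where $N$ is an integer, $G=eHb/\hbar$, and $b$ is the distance between chains. The same integer fixes the quantum Hall effect (QHE): $\sigma_{xy}=-2Ne^2/h$ per layer [3]. At some pressures, plateaus of the opposite sign interrupt the sequence [4]. They have been attributed to details of the Fermi surface [5] and to umklapp scattering [6].

Because the band is half filled, umklapp processes couple the waves $N$ and $-N$ [7]. Dupuis and Yakovenko [6] showed that this coupling can stabilize negative plateaus, and that it can turn a sinusoidal wave into a helicoidal one. Using mean-field theory and the quantum limit approximation (QLA), in which only the gaps at the Fermi level are kept, they found that the QHE vanishes in the helicoidal phases. They proposed to detect these phases through a kinetic magnetoelectric effect of the type discussed by Gor'kov and Sokol [8]. That effect is proportional to a current of excited quasiparticles, requires two unequal gaps, and was estimated to be very small.

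Later work gave the zero-temperature collective modes of both types of phases [9]. The quantization of the wave vector was questioned by Lebed' [10]. Sengupta and Dupuis [11] recovered it at zero temperature, in mean-field theory and without umklapp scattering.

In this paper we obtain the Hall and magnetoelectric responses of the model of Ref. [6] without the mean-field approximation or the QLA. We assume only that the phase is gapped, in a sense made precise below. Our main finding is that a helicoidal phase does not lose its quantized response when the QHE disappears. The response is transferred to an *equilibrium* magnetoelectric effect, which to our knowledge has not been noticed before.

Several ingredients are borrowed:

- We use the quantization of adiabatic transport in interacting systems [12,13], and the idea of assigning Chern numbers to separately conserved species [14].
- Relations between density, Hall number and sliding current are known for crystals in a magnetic field [15]. We derive a version that resolves two species.
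- Yakovenko and Goan [16] described the coupling of a sliding FISDW to a transverse electric field.
- Responses caused by opposite displacements of gapped Dirac points are known in other systems, including a Zeeman-induced magnetoelectric effect in two-dimensional antiferromagnets [17].

What is new is the existence of the effect in the helicoidal phases, its exact coefficient in the interacting model, and its relation to the wave vector and the QHE.

In the next section we define the model and state the results, which are derived in Secs. III–VI. In the Appendix we verify the gap assumption for the mean-field Hamiltonian, with an explicit bound that does not rely on the QLA. Readers interested mainly in experiments may go from Sec. II to Sec. VI.

## II. MODEL AND MAIN RESULTS

### A. Hamiltonian

We set $\hbar=1$, restoring $h=2\pi\hbar$ in final formulas. The carriers have charge $e>0$. The fields $\psi_{\alpha\sigma}$ describe right ($\alpha=R=+$) and left ($\alpha=L=-$) movers, with the factor $e^{i\alpha k_Fx}$ removed. The index $\sigma=\uparrow,\downarrow=+,-$ gives the direction of the magnetic moment. In the gauge ${\bf A}=(0,Hx+A(t),0)$, the Hamiltonian of Ref. [6] is ${\cal H}_0+{\cal H}_{\rm int}$, with

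$$
{\cal H}_0=\sum_{\alpha,\sigma}\int d^2r\,\psi^\dagger_{\alpha\sigma}\left[-i\alpha v_F\partial_x+t_\perp(-ib\partial_y-Gx-ebA)-\sigma Z\right]\psi_{\alpha\sigma},
\tag{2.1}
$$

$$
{\cal H}_{\rm int}=\int d^2r\left[g_2\,\rho_R\rho_L+g_3\left(\psi^\dagger_{L\uparrow}\psi^\dagger_{L\downarrow}\psi_{R\downarrow}\psi_{R\uparrow}+{\rm H.c.}\right)\right].
\tag{2.2}
$$

Here ${\bf r}=(x,mb)$ with $m$ an integer, and $\int d^2r=b\sum_m\int dx$. The transverse dispersion $t_\perp$ is any trigonometric polynomial with zero mean, and the transverse electric field is $E_y=-\dot A$. The Zeeman energy $Z=\mu_BH$ is treated as independent of $G$, since it can be varied by tilting the field.

The densities $\rho_{\alpha\sigma}$ are measured from the unpolarized half-filled band, and $\rho_\alpha=\sum_\sigma\rho_{\alpha\sigma}$. The ultraviolet cutoff is understood to respect the conservation laws. The spin density and the spin magnetization are

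$$
s_z=\frac12\sum_{\alpha,\sigma}\sigma\rho_{\alpha\sigma},\qquad M_z=2\mu_Bs_z ,
\tag{2.3}
$$

and $S_z=\int d^2r\,s_z$.

It is useful to divide the fermions into two sectors, labeled by $\eta=\alpha\sigma$. The sector $\eta=+$ contains $R\!\uparrow$ and $L\!\downarrow$, and the sector $\eta=-$ contains $L\!\uparrow$ and $R\!\downarrow$. An umklapp process reverses the direction of one particle in each sector, so the two particle numbers ${\cal N}_\eta$ are separately conserved. We write $n_\eta$ for the mean density of a sector and $j_\eta$ for its mean particle current density along the chains. The SDW operators

$$
O_+=\psi^\dagger_{R\uparrow}\psi_{L\downarrow},\qquad O_-=\psi^\dagger_{L\uparrow}\psi_{R\downarrow}
\tag{2.4}
$$

each act within one sector and raise $S_z$ by one.

### B. Gapped phases

Consider a phase containing the two umklapp-coupled waves $(2k_F+q,Q_y)$ and $(2k_F-q,-Q_y)$, with $q\ne0$. We do not assume that $q$ is quantized. The position $X$ of the wave and its angle $\vartheta$ about the field are fixed by a weak pinning field of the same symmetry:

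$$
{\cal H}_{\rm pin}=-\sum_\eta\int d^2r\left(\lambda_\eta e^{i\theta}+\lambda'_\eta e^{-i\theta}\right)e^{-i\vartheta}O_\eta+{\rm H.c.},
\qquad \theta=q(x-X)+Q_yy .
\tag{2.5}
$$

A *helicoidal* wave has $\lambda'_\pm=0$. A *sinusoidal* wave has $\lambda_-=\lambda_+'^*$ and $\lambda'_-=\lambda_+^*$. Other choices describe elliptical polarizations. The state itself may contain any number of higher harmonics.

We call the phase *gapped* if two conditions hold:

1. For every sufficiently weak but nonzero pinning, ${\cal H}={\cal H}_0+{\cal H}_{\rm int}+{\cal H}_{\rm pin}$ has a unique ground state at half filling. All excitations, including charged ones, have a gap that stays open for large systems and under twists of the boundary conditions.
2. This state tends to a ground state of ${\cal H}_0+{\cal H}_{\rm int}$ as the pinning is removed.

In mean-field language, the Fermi level lies in a gap and the Goldstone modes are pinned, as in the usual theory of the QHE in these materials [3]. We do not prove that the interacting model has such a phase for given couplings. For the location of the phases we rely on Refs. [6,9].

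### C. Results

Every gapped phase has two Hall integers $C_\pm$ and two *odd* integers $\nu_\pm$ such that

$$
\nu_\eta\,q+C_\eta\,G=0 .
\tag{2.6}
$$

At zero temperature, and with the wave at rest, its responses per layer are

$$
\sigma_{xy}=(C_++C_-)\frac{e^2}{h},
\tag{2.7}
$$

$$
\delta M_z=\beta E_y,\qquad \delta P_y=\beta\,\delta H,\qquad \beta=(C_+-C_-)\frac{e\mu_B}{hv_F}.
\tag{2.8}
$$

Here $\delta P_y$ is the charge per unit length transported across the chains when the Zeeman field changes by $\delta H$ at fixed $G$.

For the two polarizations of Ref. [6], these relations give:

| Wave | $(\nu_+,\nu_-)$ | $q/G$ | $\sigma_{xy}$ | $\beta$ |
|---|---|---|---|---|
| sinusoidal | $(\nu,\nu)$ | rational, odd denominator | $-2\nu\,(q/G)\,e^2/h$ | $0$ |
| helicoidal | $(1,-1)$ | integer $N$ | $0$ | $-2N\,e\mu_B/hv_F$ |

The results hold for arbitrary $g_2$, $g_3$ and $t_\perp$, and for any ratio of the gap to $\omega_c=v_FG$.

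## III. ZEEMAN COUPLING AND SPIN DENSITY

In this section we derive three exact properties of the model. We use unitary transformations $\psi_{\alpha\sigma}\to e^{ip_{\alpha\sigma}x}\psi_{\alpha\sigma}$, which are the same on all chains and therefore leave the interchain hopping unchanged. They displace each Fermi point by $p_{\alpha\sigma}$, so that

$$
\rho_{\alpha\sigma}\to\rho_{\alpha\sigma}+\frac{\alpha p_{\alpha\sigma}}{2\pi b}.
\tag{3.1}
$$

The kinetic energy along the chains changes by

$$
v_F\sum_{\alpha,\sigma}\alpha p_{\alpha\sigma}\int d^2r\,\rho_{\alpha\sigma}
\tag{3.2}
$$

plus a constant of order $p^2$.

### A. Removal of the Zeeman term

Take $p_{\alpha\sigma}=\alpha\sigma p$, which gives opposite phases to the two sectors. The densities $\rho_\alpha$, the pairs $\psi_{\alpha\downarrow}\psi_{\alpha\uparrow}$ and the operators $O_\eta$ are all invariant. Hence ${\cal H}_{\rm int}$ and ${\cal H}_{\rm pin}$ are invariant.

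The term (3.2) equals $2v_FpS_z$, and it cancels the Zeeman term $-2ZS_z$ when $p=Z/v_F$. The interacting Hamiltonian at any $Z$ is thus unitarily equivalent, up to a constant, to the one at $Z=0$. Equation (3.1) then gives

$$
\delta s_z=2\chi_0\,\delta Z,\qquad \chi_0=\frac{1}{2\pi v_Fb}.
\tag{3.3}
$$

The total current $j_++j_-$ involves only $\rho_R$ and $\rho_L$, and does not change.

### B. Spin density as a counterflow

Now replace $px$ in the same transformation by an arbitrary function $f(x)$. This is the gauge transformation generated by the difference of the two sector densities. Apart from a constant, the only change in ${\cal H}$ is $\int d^2r\,2v_Fs_z\,\partial_xf$. The coefficient of $\partial_xf$ is the conserved current, so we have the operator identity

$$
j_+-j_-=2v_F\,s_z .
\tag{3.4}
$$

It receives no correction from $g_2$ or $g_3$.

### C. Densities of the sectors

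Finally, take $p_{\alpha\sigma}=\sigma p$, which twists the spins about the field. This leaves ${\cal H}_{\rm int}$ and $S_z$ invariant. The energy density of the unpinned system changes by $v_Fp\,(n_+-n_-)+O(p^2)$.

In a ground state the linear term must vanish. This is Bloch's argument [18] applied to the spin current. Half filling requires $n_++n_-=0$, and therefore

$$
n_+=n_-=0
\tag{3.5}
$$

in the limit of vanishing pinning.

## IV. QUANTIZATION OF THE WAVE VECTOR

We now vary $X$, $A$ and $\vartheta$ slowly. By Sec. III A we may set $Z=0$. To first order in the rates, the induced currents have the form

$$
2\pi b\,\delta j_\eta=\nu_\eta\,q\dot X-C_\eta\,eb\dot A+\mu_\eta\dot\vartheta ,
\tag{4.1}
$$

which defines $\nu_\eta$, $C_\eta$ and $\mu_\eta$. These coefficients do not depend on $X$, $A$ or $\vartheta$. Indeed, a constant shift of any of the three parameters can be undone by a translation, a gauge transformation and a spin rotation.

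### A. Rotation of the spins

We have ${\cal H}(\vartheta)=e^{-i\vartheta S_z}{\cal H}(0)e^{i\vartheta S_z}$. In the rotating frame the Hamiltonian is ${\cal H}(0)-\dot\vartheta S_z$, which amounts to $\delta Z=\dot\vartheta/2$.

Equations (3.3) and (3.4) then give $\delta j_+-\delta j_-=\dot\vartheta/\pi b$, while $\delta j_++\delta j_-=0$. Thus

$$
\mu_\eta=\eta .
\tag{4.2}
$$

### B. Closed cycles

We use the following result [12,13]. Let a Hamiltonian with local couplings and a conserved particle number be taken adiabatically around a closed cycle, along which its ground state is unique and gapped. Then the number of particles transported through a cross section is an integer, up to corrections that vanish with the system size. We apply this result to each ${\cal N}_\eta$.

The phase $\theta$ is invariant under a shift by $(-bQ_y/q,\,b)$. For any number $L$ of chains, we can therefore roll the system into a cylinder with axis along $x$, by identifying $(x,y)$ with $(x-LbQ_y/q,\,y+Lb)$. The cylinder is locally identical to the plane.

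In the first cycle we insert one flux quantum, $ebA\to ebA+2\pi/L$. The transported number is $Lb\int dt\,\delta j_\eta=-C_\eta$. Hence $C_\eta$ is an integer.

In the second cycle we let $X\to X+\pi/q$ and then $\vartheta\to\vartheta+\pi$. Each step reverses the sign of ${\cal H}_{\rm pin}$, so the cycle is closed. From Eqs. (4.1) and (4.2), the transported number is $L(\nu_\eta+\eta)/2$. Comparing $L$ with $L+1$ for large $L$, we see that $(\nu_\eta+\eta)/2$ is an integer. Hence $\nu_\eta$ is odd.

### C. Rigid translation

Choose $\dot X=u$ and $eb\dot A=-Gu$. The magnetic term in Eq. (2.1) and the pinning field then both depend on $x-ut$, and Eq. (4.1) gives

$$
2\pi b\,\delta j_\eta=(\nu_\eta q+C_\eta G)\,u .
\tag{4.3}
$$

We can calculate this current in a second way. In the moving frame the Hamiltonian is ${\cal H}-uK$, where $K$ is the momentum of the fields $\psi_{\alpha\sigma}$ along $x$. Couple a uniform vector potential $p$ along $x$ to the sector $\eta$ only, and let ${\cal E}(u,p)$ be the ground-state energy density. Then $j_\eta=-\partial{\cal E}/\partial p$, and the momentum density is $k=-\partial{\cal E}/\partial u$. It follows that

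$$
\frac{\partial j_\eta}{\partial u}=\frac{\partial k}{\partial p}.
\tag{4.4}
$$

The potential $p$ is a pure gauge, apart from a twist of the boundary conditions to which a gapped state is insensitive. The gauge transformation adds $p$ to the momentum of each particle of the sector. The terms of order $p^2$ cancel between its right and left movers, and so $\partial k/\partial p=n_\eta$.

Therefore $\delta j_\eta=un_\eta$. Comparing with Eq. (4.3), we obtain

$$
2\pi b\,n_\eta=\nu_\eta q+C_\eta G .
\tag{4.5}
$$

The integers on the right cannot change as the pinning is weakened, since the gap stays open. Thus $n_\eta$ equals its limiting value (3.5), and Eq. (2.6) follows.

## V. QUANTUM HALL EFFECT

For a wave at rest in the field $E_y=-\dot A$, Eq. (4.1) becomes

$$
\delta j_\eta=C_\eta\,\frac{eE_y}{2\pi}.
\tag{5.1}
$$

The electric current is $e(\delta j_++\delta j_-)$, which gives Eq. (2.7).

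### A. Sinusoidal waves

At $Z=0$ and $\vartheta=0$, the exchange $\uparrow\leftrightarrow\downarrow$ maps $O_+$ to $O_-^\dagger$. It leaves ${\cal H}$ invariant and interchanges the sectors. Hence $C_+=C_-$ and $\nu_+=\nu_-\equiv\nu$, and Eq. (2.6) gives

$$
\sigma_{xy}=-2\nu\,\frac qG\,\frac{e^2}{h}.
\tag{5.2}
$$

Since $\nu$ is odd, a gapped sinusoidal phase with $q\ne0$ always has a nonzero Hall plateau.

In mean-field theory, under the explicit condition (A4), $\nu=1$ when the wave at $2k_F+q$ opens the larger partial gap, and $\nu=-1$ otherwise. The sign reversal found in Ref. [6] is a change of $\nu$. Once established, this integer cannot be modified by fluctuations or by higher harmonics unless the gap closes.

### B. Helicoidal waves

When $\lambda'_\pm=0$, the Hamiltonian depends on $X$ and $\vartheta$ only through $qX+\vartheta$. The currents (4.1) must vanish when this combination is constant, so $\nu_\eta=\mu_\eta=\eta$. Equation (2.6) then requires

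$$
q=NG,\qquad C_\pm=\mp N,\qquad \sigma_{xy}=0,
\tag{5.3}
$$

with $N$ an integer. The vanishing of the QHE is therefore exact.

The quantization of $q$ has a different origin here than in an ordinary FISDW, where it follows from the conservation of charge. For a helix, Eq. (4.5) gives $n_\pm=\pm(q-NG)/2\pi b$, so the total density is correct for *any* $q$. What excludes $q\neq NG$ is that such a state would carry a spin current (Sec. III C).

## VI. MAGNETOELECTRIC EFFECT

### A. Equilibrium effect

In the helicoidal phase the two Hall currents (5.1) are opposite. By Eq. (3.4), such a counterflow is a uniform spin density. For any gapped phase,

$$
\delta M_z=\frac{\mu_B}{v_F}\,(\delta j_+-\delta j_-)=(C_+-C_-)\,\frac{e\mu_B}{hv_F}\,E_y ,
\tag{6.1}
$$

which is the first relation in Eq. (2.8).

The reciprocal relation follows from adiabatic perturbation theory. When parameters $\xi_i$ vary slowly, $-\langle\partial{\cal H}/\partial\xi_i\rangle$ per unit area acquires a term $\sum_jF_{ij}\dot\xi_j$, where the Berry curvature $F_{ij}$ is antisymmetric.

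The quantities conjugate to $Z$ and $A$ are $2s_z$ and the transverse electric current $J_y$. Thus $2\delta s_z=-F_{ZA}E_y$, and Eq. (6.1) gives $F_{ZA}=-\beta/\mu_B$. Then $J_y=-F_{ZA}\dot Z=\beta\dot H$, and integration over time gives $\delta P_y=\beta\,\delta H$.

For the helicoidal phase we obtain

$$
\beta=-2N\,\frac{e\mu_B}{hv_F}.
\tag{6.2}
$$

The sign of $N$ is set by the handedness of the helix, and $\beta$ reverses with it. Combining Eqs. (6.2) and (3.3), we can eliminate the Fermi velocity:

$$
\delta P_y=-eNb\,\delta s_z .
\tag{6.3}
$$

Each spin reversed by the Zeeman field moves a charge $e$ across exactly $|N|$ chains. This is the familiar dipole moment of a particle-hole pair of momentum $NG$ in a magnetic field [19]. No spin-orbit coupling is involved.

For an arbitrary polarization, Eqs. (2.6)–(2.8) imply

$$
\frac{h}{e^2}\,|\sigma_{xy}|+\frac{hv_F}{e\mu_B}\,|\beta|=2\max_\eta|C_\eta|\ \ge\ \frac{2|q|}{G}.
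\tag{6.4}
$$

A gapped phase with $q\ne0$ must therefore show at least one of the two quantized effects.

Equation (3.4) also contains the kinetic effect of Ref. [6]. If a quasiparticle current $J_x$ flows only in the sector with the smaller gap, then $|\delta M_z/J_x|=\mu_B/ev_F$. That effect vanishes without excited carriers, and also when the gaps are equal. The effect (6.2) is present in the ground state for any values of the two gaps.

### B. Pinning and edges

If the helix is allowed to rotate, Eqs. (3.3), (3.4) and (4.1) combine into

$$
\delta s_z=\chi_0\left(2\,\delta Z+\dot\vartheta-NebE_y\right).
\tag{6.5}
$$

The electric field thus acts as a shift $-NebE_y$ of the spin splitting.

With no pinning and no spin relaxation, $S_z$ is conserved. At fixed $Z$ the helix then precesses at $\dot\vartheta=NebE_y$, which is equivalent to a drift at the velocity $E_y/H$. Any anisotropy or relaxation that brings it to rest restores the full value (6.2).

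In a strip, the Hall numbers (5.3) imply $|N|$ chiral modes of each sector on each edge [20], with opposite directions for the two sectors. Suppose that the edges conserve ${\cal N}_\pm$ and are in local equilibrium at voltages $V_1$ (smaller $y$) and $V_2$. The total particle current of a sector, bulk plus edges, is then $C_\eta e(V_1-V_2)/h$. By Eq. (3.4), the induced moment of a layer of length $L_x$ is

$$
\delta m_z=\beta L_x\,(V_1-V_2),
\tag{6.6}
$$

whatever the distribution of the potential.

The edge modes are not protected against backscattering, and they can screen a static polarization. The observable in the reciprocal effect is therefore the charge that flows between short-circuited electrodes.

### C. Corrections to the model

The identities (3.3) and (3.4) survive the addition of any interaction between the charge densities, including the long-range Coulomb force. They also survive weak forward scattering by impurities, and a transverse dispersion that differs on the two sheets of the Fermi surface. As long as the gap stays open, these terms leave $C_\pm$, and hence $\beta$, unchanged.

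Consider next an exchange term $-(U/2)\int d^2r\,s_z^2$. Under the transformation of Sec. III A it generates $-2v_FpU\chi_0S_z$. The only consequence is that $v_F$ is replaced by $v_F(1-U\chi_0)$ in Eqs. (3.3), (3.4) and (6.2). Equation (6.3) remains exact.

Backward scattering with exchange of spin, and backscattering by impurities, change ${\cal N}_+-{\cal N}_-$. Their first-order contribution vanishes by this selection rule. We have not calculated the second-order one.

Band curvature can be treated within mean-field theory and the QLA. Take any inversion-symmetric dispersion with two open sheets, and use the gauge ${\bf A}=(-Hy,0,0)$. The states near the Fermi level form ladders $(\alpha,l,\sigma)$, with velocities $\alpha v_\sigma$ and Fermi momenta $\alpha k_{F\sigma}-lG$, where $k_{F\uparrow}+k_{F\downarrow}=2k_F$. They are centered at $y=lb+\alpha d_\sigma$, the offsets of the two sheets being opposite by inversion. The helix couples resonantly only the pairs

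$$
(L,l+N,\downarrow)\leftrightarrow(R,l,\uparrow),\qquad (R,l+N,\downarrow)\leftrightarrow(L,l,\uparrow).
\tag{6.7}
$$

A change $\delta Z$ displaces each avoided crossing by $\delta k=2\delta Z/(v_\uparrow+v_\downarrow)$. In each pair, $\delta k/2\pi$ particles per unit length are converted from $\downarrow$ to $\uparrow$. They move by $-Nb+(d_\uparrow+d_\downarrow)$ in the first pair and by $-Nb-(d_\uparrow+d_\downarrow)$ in the second.

The offsets cancel in the sum, and we recover Eq. (6.3). This gives an independent check of its sign and magnitude, and shows that it does not depend on the linearization of the band.

### D. Orders of magnitude

We take $|N|=2$, $v_F=10^5$ m/s, $b=0.77$ nm, and a layer spacing $c=1.35$ nm [1]. Then

$$
\frac{|\beta|}{c}\simeq66\ \mu{\rm C\,m^{-2}\,T^{-1}},\qquad \frac{\mu_0|\beta|}{c}\simeq83\ {\rm ps/m}.
\tag{6.8}
$$

This is about twenty times the peak coefficient of Cr$_2$O$_3$ [21]. With electrodes of area 0.1 mm$^2$, about 7 pC flow per tesla when the total field is changed at fixed perpendicular component.

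A field of 1 V/cm gives $|\delta M_z|/\mu_B\simeq7\times10^{-10}$ Å$^{-3}$. The corresponding energy $|N|ebE_y$ is about 2 mK, far below the gap. To produce the same magnetization, the kinetic effect would need a dissipative current density

$$
\frac{2|N|e^2E_y}{hc}\simeq10^7\ {\rm A/m^2}.
\tag{6.9}
$$

The estimate of Ref. [6] was limited to about 1 A/m$^2$ by the depinning current.

These values apply to a single domain, at a temperature well below the gap. Domains of opposite handedness contribute with opposite signs.

## VII. SUMMARY AND CONCLUSION

We have shown that a gapped FISDW phase of the model with forward and umklapp scattering has two Hall integers, one for each conserved sector. Each is an odd multiple of $q/G$. Their sum is measured by the QHE and their difference by an equilibrium magnetoelectric effect.

Sinusoidal phases with $q\neq0$ always have a nonzero Hall plateau and no such magnetoelectric effect. In helicoidal phases, the wave vector is exactly quantized, the Hall conductivity is exactly zero, and $\beta=-2Ne\mu_B/hv_F$. The Hall conductivities found in Ref. [6] are thereby extended beyond mean-field theory and the QLA. The kinetic effect proposed there is supplemented by a much larger ground-state effect, which measures $N$.

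The gap is an assumption for the interacting model, and we have proved its existence only for the mean-field Hamiltonian. We have not recalculated the phase boundaries. To our knowledge the helicoidal phase has not been observed, and its stability requires a Fermi surface with little triclinic distortion [9].

If this phase is reached by lowering the pressure from the negative plateau $N=-2$, our results predict a definite signature. The Hall conductivity drops from $4e^2/h$ to zero, and at the same point $|\beta|$ jumps from zero to $4e\mu_B/hv_F$ per layer.

## APPENDIX

In this appendix we give a sufficient condition for the mean-field Hamiltonian of Ref. [6] to be gapped, keeping all the terms dropped in the QLA. We also calculate $C_\eta$ and $\nu_\eta$.

That Hamiltonian has the form ${\cal H}_0+{\cal H}_{\rm pin}$, with the $\lambda$'s replaced by the self-consistent potentials. We consider the commensurate phases, with $q=NG$ and $Q_y=\pi/b$, and set $Z=\vartheta=0$.

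In a given sector, a left mover with momentum $k_y$ is scattered into a right mover with momentum $k_y+\pi/b$. The amplitude is $-(a\,e^{iq(x-X)}+a'e^{-iq(x-X)})$, where $(a,a')=(\lambda_+,\lambda'_+)$ for $\eta=+$ and $(a,a')=(\lambda_-'^*,\lambda_-^*)$ for $\eta=-$.

Let $\xi=k_yb-Gx-ebA$ and $T_\perp(\xi)=\int_0^\xi t_\perp$. The transverse dispersion is removed by the phase factors $e^{iT_\perp(\xi+\pi)/\omega_c}$ for right movers and $e^{-iT_\perp(\xi)/\omega_c}$ for left movers. This transformation can be deformed continuously to the identity, so it does not affect the integers. We obtain

$$
\hat h=\begin{pmatrix}-iv_F\partial_x&W(x)\\ W^*(x)&iv_F\partial_x\end{pmatrix},
\qquad
W=-\left(a\,e^{iq(x-X)}+a'e^{-iq(x-X)}\right)e^{-\frac{i}{\omega_c}[T_\perp(\xi)+T_\perp(\xi+\pi)]}.
\tag{A1}
$$

The function $W$ has period $2\pi/G$ and satisfies $|W|\le D\equiv|a|+|a'|$. Write the last factor as $\sum_nc_ne^{in\xi}$. The moduli $|c_n|$ are the usual nesting coefficients $|I_n(\pi/b)|$. The average of $W$ over a period is

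$$
W_0=-\left(a\,c_Ne^{iN\phi}+a'c_{-N}e^{-iN\phi}\right),\qquad \phi=k_yb-ebA-GX .
\tag{A2}
$$

Hence $|W_0|\ge\delta\equiv\big||a\,I_N|-|a'I_{-N}|\big|$. The QLA consists in replacing $W$ by $W_0$.

At zero energy, $\hat h\psi=0$ reads $\partial_x\psi=B(x)\psi$. The matrix $B$ is off-diagonal, with elements $B_{12}=-iW/v_F$ and $B_{21}=iW^*/v_F$. Expand the transfer matrix ${\cal T}$ over one period as an ordered exponential, and put $z=2\pi D/\omega_c$.

The odd orders are traceless. The second order contributes $(2\pi|W_0|/\omega_c)^2$ to the trace. The trace of the order $n$ is at most $2z^n/n!$ in modulus. Therefore

$$
{\rm Tr}\,{\cal T}\ \ge\ 2+\left(\frac{2\pi\delta}{\omega_c}\right)^2-\left(2\cosh z-2-z^2\right).
\tag{A3}
$$

Zero energy lies in a gap when ${\rm Tr}\,{\cal T}>2$. This holds for all $k_y$, $X$ and $A$ provided that

$$
\left(\frac{2\pi\delta}{\omega_c}\right)^2>2\cosh z-2-z^2 .
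\tag{A4}
$$

For small $z$ the condition is $\delta/D>z/\sqrt{12}$, so it is always met at weak coupling if $\delta/D$ stays finite. In a helicoidal phase each sector contains one wave, and $\delta/D=|I_{\pm N}|$. For $|I_{\pm N}|=0.45$, for example, Eq. (A4) holds for gaps $\delta$ up to $0.1\,\omega_c$.

The interpolation $W_0+\tau(W-W_0)$, with $0\le\tau\le1$, has the same average $W_0$ and is also bounded by $D$. The gap thus stays open for all $\tau$, and the integers can be calculated at $\tau=0$.

There the particle current per chain is the Fröhlich current $-\partial_t(\arg W_0)/2\pi$, averaged over $k_y$ [3,16]. Let $w$ be the winding number of $W_0(\phi)$, which equals $N$ if $|aI_N|>|a'I_{-N}|$ and $-N$ otherwise. Then

$$
2\pi b\,\delta j=w\,(G\dot X+eb\dot A),\qquad\text{so that}\qquad C=-w,\quad \nu=w/N .
\tag{A5}
$$

By Eq. (4.5), this gap corresponds to half filling.

For a sinusoidal wave, $w$ is the same in both sectors and $\nu=\pm1$, as stated in Sec. V A. For a helicoidal wave, $a'=0$ in the sector $+$ and $a=0$ in the sector $-$. This gives $C_\pm=\mp N$, in agreement with Eq. (5.3).
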